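\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dlink}{\operatorname{link}_{\downarrow}}

\begin{document}

\title{Incoherent Coxeter Groups from an Explicit Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short deterministic proof of the theorem of Jankiewicz and Wise that a Coxeter group with exponents between $3$ and $M$ is incoherent once its rank is large. The witness comes from a permutation action given by a single formula.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{Coxeter group} of \emph{rank} $r$ with \emph{exponents} $m_{ij}\geq 2$ is
\[
\langle s_1,\dots,s_r\mid s_i^2,\ (s_is_j)^{m_{ij}} \text{ for } i<j\rangle .
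\]
We write $G_{(r,m)}$ for this group when all of the exponents equal $m$.

\begin{defn}
A group is \emph{incoherent} if it has a finitely generated subgroup that is not finitely presented.
\end{defn}

The purpose of this note is to give an elementary proof of the main theorem of Jankiewicz and Wise \cite{JW16}.

\begin{thm}\label{thm:main}
Given $M$, there is a number $R$ such that every Coxeter group of rank at least $R$ whose exponents all satisfy $3\leq m_{ij}\leq M$ is incoherent.
\end{thm}

The original proof, which continues a method of Wise \cite{Wis11}, reduces to $G_{(r,m)}$ by Ramsey's theorem. It then combines the separability of wall stabilizers \cite{HW10} with a probabilistic argument to build a finite cover of controlled degree. A second probabilistic argument orients the walls of this cover, and the Morse theory of Bestvina and Brady \cite{BB97} and a theorem of Bieri \cite{Bie81} finish the proof. More recently, Fisher, Linton and S\'anchez-Peralta \cite{FLS26} determined exactly which two-dimensional Coxeter groups are coherent. Their proof of incoherence rests on the virtual specialness of Coxeter groups \cite{HW10} and on Kielak's theorem relating $L^2$-homology to Novikov homology \cite{Kie20}.

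Our proof uses no separability, walls, probability or $L^2$-homology. We write down an action of $G_{(r,m)}$ on $A\times\Z$, where $A$ is a finite abelian group, and check by hand that its descending links are connected. The only results we quote are Ramsey's theorem and two textbook facts about Coxeter groups. We do not recover the virtual algebraic fibration found in \cite{JW16}, and our bound on the rank is far above the linear bound that follows from \cite{FLS26}.

The Ramsey reduction and the plan of playing connected links against an excess of $2$-cells are taken from \cite{JW16}, and descending links come from \cite{BB97}. Working in only one direction is the viewpoint of Bieri, Neumann and Strebel \cite{BNS87}; for its relation to coherence see \cite{FLS26}. The use of infinitely generated homology to obstruct finiteness properties goes back to Stallings \cite{Sta63}. In the right-angled case, explicit Morse functions were constructed by Jankiewicz, Norin and Wise \cite{JNW21}. The new ingredient is the construction in Sections~\ref{sec:action} and~\ref{sec:signs}.

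\section{Preliminaries on the Davis Complex and Descending Links}

Throughout this section $G=G_{(r,m)}$ with $m\geq 3$, and the letters $s,t$ denote standard generators.

\subsection{The Davis complex}\label{sec:davis}
The two facts that we quote are the following.
\begin{enumerate}
\item In any Coxeter group, a subset of the standard generators generates the Coxeter group with the corresponding exponents \cite[Thm~4.1.6]{Dav08}.
\item The Davis complex $\Sigma$ of $G$ is contractible \cite[Thm~8.2.13]{Dav08}. Since any three generators of $G$ generate an infinite group, $\Sigma$ is the $2$-complex with vertex set $G$, an edge for each coset $g\langle s\rangle$, and a $2m$-gon for each coset $g\langle s,t\rangle$ with $s\neq t$ \cite[Prop~7.3.4]{Dav08}.
\end{enumerate}

Let $H\leq G$ consist of elements of even length. Then $H$ acts freely on the $1$-skeleton of $\Sigma$, and the stabilizer in $H$ of a polygon is a finite group of rotations. Thus $H\backslash\Sigma$ is a $2$-complex with vertex set $H\backslash G$. Each vertex lies on $r$ edges and on $\binom r2$ $2$-cells. Each edge has two vertices, and each $2$-cell has at most $2m$ vertices. As stabilizers are finite, the rational chain complex of $\Sigma$ is a projective resolution of $\Q$ over $\Q H$. Hence
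\begin{equation}\label{eq:homology}
H_2(H;\Q)\cong H_2(H\backslash\Sigma;\Q),
\end{equation}
and the right side is the space of cellular $2$-cycles, as there are no $3$-cells.

\subsection{Descending links}
Let $A$ be a nonempty finite set. The \emph{height} of $(x,n)\in A\times\Z$ is $n$. Suppose that $G$ acts on $A\times \Z$ on the right, and that each generator changes the height of each point by $\pm1$.

The \emph{descending link} $\dlink(\omega)$ of a point $\omega$ is the following graph. Its vertices are the generators $s$ such that $\omega s$ is lower than $\omega$. Distinct vertices $s,t$ are adjacent if $\omega g$ is lower than $\omega$ for every nontrivial $g\in\langle s,t\rangle$.

\begin{prop}\label{prop:criterion}
If $r>2m+1$ and every descending link is nonempty and connected, then $G$ is incoherent.
\end{prop}

\begin{proof}
Form the graph whose vertices are the points of height $\geq 0$, with an edge labelled $s$ joining $\omega$ and $\omega s$ whenever both are vertices. Descending links are nonempty, so every component meets the finite set $A\times\{0\}$. Hence some component $\Delta$ is infinite. Fix a vertex $o\in\Delta$ of height $0$, and let $H\leq G$ be the subgroup of elements spelled by closed paths in $\Delta$ based at $o$. Then $H$ fixes $o$, so its elements have even length.

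We will use twice that each element of $\langle s,t\rangle$ has length at most $m$, and so changes heights by at most $m$.

\smallskip
\emph{$H$ is finitely generated.} Consider a closed path at $o$ whose maximal height is $n>m$, and a subpath $\omega s,\ \omega,\ \omega t$ with $\omega$ at height $n$. Choose a path $s=t_0,t_1,\dots,t_k=t$ in $\dlink(\omega)$. In $G$ we have
\[
st=\prod_{i=1}^k t_{i-1}t_i=\prod_{i=1}^k (t_it_{i-1})^{m-1}.
\]
Read from $\omega t_{i-1}$, the word $(t_it_{i-1})^{m-1}$ traces a path to $\omega t_i$ through the points $\omega g$ with $1\neq g\in\langle t_{i-1},t_i\rangle$. Their heights lie in $[n-m,n-1]$, so this path is in $\Delta$. We have thus removed one visit to height $n$ without changing the element spelled. Repeating this, we see that every element of $H$ is spelled by a closed path of height at most $m$. So $H$ is a quotient of the fundamental group of a finite graph.

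\smallskip
\emph{$H$ is not finitely presented.} Send a vertex $\omega\in\Delta$ to the coset $Hg$, where $g$ is spelled by a path in $\Delta$ from $o$ to $\omega$. This is well defined by the choice of $H$, and it is injective because $\omega=og$ and $H$ fixes $o$. It identifies $\Delta$ with a labelled subgraph of $H\backslash\Sigma$.

Let $F_n$ be the set of vertices of $\Delta$ of height at most $n$, and let $Y_n$ be the subcomplex of $H\backslash\Sigma$ formed by the cells whose vertices all lie in $F_n$. Then $Y_n$ has at most $r|F_n|/2$ edges. All but at most $2m|A|$ vertices of $F_n$ have height in $[m,n-m]$, and all $\binom r2$ of the $2$-cells at such a vertex belong to $Y_n$. The space of $2$-cycles of $Y_n$ has dimension at least the number of $2$-cells minus the number of edges, so \eqref{eq:homology} gives
\[
\dim H_2(H;\Q)\ \geq\ \frac{1}{2m}\binom r2\big(|F_n|-2m|A|\big)-\frac r2|F_n| .
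\]
The coefficient of $|F_n|$ is positive since $r>2m+1$, and $|F_n|\to\infty$ since $\Delta$ is infinite. Thus $H_2(H;\Q)$ is infinite dimensional, which is impossible for a finitely presented group.
\end{proof}

\section{Main Theorem}

We will prove the following explicit statement for a single exponent.

\begin{thm}\label{thm:uniform}
If $m\geq 3$ and $r\geq 2m^{4m}$, then $G_{(r,m)}$ is incoherent.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M\geq 3$. By Ramsey's theorem \cite{GRS80}, there is an $R$ such that any coloring of the edges of a complete graph on at least $R$ vertices by the colors $3,\dots,M$ has a monochromatic complete subgraph on $2M^{4M}$ vertices. Color the pair $\{s_i,s_j\}$ by $m_{ij}$. By fact~(1) of Section~\ref{sec:davis}, our group contains $G_{(r,m)}$ with $r=2M^{4M}$ and $3\leq m\leq M$. This subgroup is incoherent by Theorem~\ref{thm:uniform}, and therefore so is the whole group.
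\end{proof}

\subsection{An action of $G_{(r,m)}$}\label{sec:action}
Fix $m\geq3$. Let $A$ be a finite abelian group with $mA=0$, let $V\subset A$, and let $\phi:A\to\{\pm1\}$ be any function. Index the generators of $G=G_{(|V|,m)}$ as $s_v$ with $v\in V$. For $(x,n)\in A\times\Z$ put
\begin{equation}\label{eq:action}
(x,n)s_v=
\begin{cases}
\big(x+v,\ n+\phi(x+2v)\big) & \text{if $n$ is even,}\\
\big(x-v,\ n-\phi(x+v)\big) & \text{if $n$ is odd.}
\end{cases}
\end{equation}

\begin{lem}\label{lem:action}
Formula~\eqref{eq:action} defines an action of $G$ on $A\times\Z$.
\end{lem}

\begin{proof}
Each $s_v$ changes the parity of the height, and the two cases of \eqref{eq:action} are inverse to each other. So $s_v$ acts as an involution. Let $u,v\in V$ be distinct, let $n$ be even, and put
\[
d=u-v,\qquad \phi_k=\phi(x+u+v+kd).
\]
Then $(x,n)s_u=(x+u,\ n+\phi_1)$ and $(x,n)s_us_v=(x+d,\ n+\phi_1-\phi_0)$. Replacing $x$ by $x+d$ shifts the index of $\phi_k$ by one, so by induction
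\[
(x,n)(s_us_v)^k=(x+kd,\ n+\phi_k-\phi_0).
\]
Since $md=0$, the word $(s_us_v)^m$ fixes every point of even height. So does $(s_vs_u)^m$, by symmetry. Hence $(s_us_v)^m=s_v(s_vs_u)^ms_v$ also fixes every point of odd height.
\end{proof}

The same computation gives the heights of the points $(x,n)g$, for $n$ even, as $g$ runs through the $2m$ elements $1,\ s_u,\ s_us_v,\ s_us_vs_u,\dots$ of $\langle s_u,s_v\rangle$. Up to the additive constant $n-\phi_0$, they are
\begin{equation}\label{eq:heights}
\phi_0,\quad \phi_0+\phi_1,\quad \phi_1,\quad \phi_1+\phi_2,\quad\dots,\quad \phi_{m-1},\quad \phi_{m-1}+\phi_0 .
\end{equation}

For $\omega=(x,n)$ and $v\in V$, let $z_\omega(v)$ be the element at which \eqref{eq:action} evaluates $\phi$. That is, $z_\omega(v)=x+2v$ if $n$ is even, and $z_\omega(v)=x+v$ if $n$ is odd.

\begin{lem}\label{lem:link}
Let $u,v\in V$ be distinct and let $z=z_\omega(v)$. Suppose that
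\begin{equation}\tag{$*$}\label{eq:pattern}
\phi\big(z+c(u-v)\big)=
\begin{cases}
+1 & \text{for } c=1,\\
-1 & \text{for } 2\leq c\leq m-1.
\end{cases}
\end{equation}
Then $s_u$ is a vertex of $\dlink(\omega)$. If $s_v$ is also a vertex of $\dlink(\omega)$, then $s_u$ and $s_v$ are adjacent.
\end{lem}

\begin{proof}
Let $\omega=(x,n)$ and $d=u-v$.

Suppose that $n$ is even. Then $z_\omega(u)=z+2d$, where $\phi=-1$ because $m\geq3$. So $s_u$ lowers $\omega$. If $s_v$ also lowers $\omega$, then $\phi(z)=-1$. Consider the list \eqref{eq:heights} for the point $\omega$. Here $\phi_k=\phi(z+(k+1)d)$, so $\phi_0=1$ and $\phi_1=\dots=\phi_{m-1}=-1$. The first term, which corresponds to $\omega$, equals $1$, and all other terms are at most $0$.

Suppose that $n$ is odd. Then $z_\omega(u)=z+d$, where $\phi=1$. So $s_u$ lowers $\omega$. If $s_v$ also lowers $\omega$, then $\phi(z)=1$. Consider the list \eqref{eq:heights} for the point $\omega s_u=(x-u,n-1)$. Here $\phi_k=\phi(z+kd)$, so $\phi_0=\phi_1=1$ and $\phi_2=\dots=\phi_{m-1}=-1$. The second term, which corresponds to $\omega$, equals $2$, and all other terms are at most $1$ because $m\geq 3$.
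\end{proof}

\subsection{The choice of $A$, $V$ and $\phi$}\label{sec:signs}
We now arrange that the points in \eqref{eq:pattern} have their signs decided by different coordinates, so that the conditions on $u$ can be met one at a time. Let $C=(\Z/m)^2$ and
\[
A=\Z/m\times\prod_{j\in\Z/m}(C\times C).
\]
An element $a\in A$ consists of its \emph{type} $\tau(a)\in\Z/m$ and a pair $(a_j,a'_j)\in C\times C$ for each $j\in\Z/m$. The sign of $a$ is read from the pair indexed by its type:
\[
\phi(a)=
\begin{cases}
+1 & \text{if } a_{\tau(a)}=0 \text{ or } a'_{\tau(a)}=0,\\
-1 & \text{otherwise.}
\end{cases}
\]
Let $V$ be the set of elements of type $0$ or $1$, so that $|V|=2m^{4m}$.

\begin{lem}\label{lem:choice}
Let $v,w\in V$ and $y,z\in A$ satisfy $\tau(v)=\tau(w)$ and $\tau(y)=\tau(z)$. Then there exists $u\in V$ with $\tau(u)\neq\tau(v)$ such that
\[
\phi\big(y+c(u-v)\big)=\phi\big(z+c(u-w)\big)=
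\begin{cases}
+1 & \text{for } c=1,\\
-1 & \text{for } 2\leq c\leq m-1.
\end{cases}
\]
\end{lem}

\begin{proof}
Set $\tau(u)=1-\tau(v)$, so that $\epsilon=\tau(u)-\tau(v)=\pm1$. The two points indexed by $c$ both have type $j=\tau(y)+c\epsilon$, so their signs depend on $u$ only through the pair $(u_j,u'_j)$. Different values of $c$ give different $j$, so we can treat each $c$ separately.

For $c=1$, take $u_j=v_j-y_j$ and $u'_j=w'_j-z'_j$. For $2\leq c\leq m-1$, we need
\[
cu_j\notin\{cv_j-y_j,\ cw_j-z_j\}
\quad\text{and}\quad
cu'_j\notin\{cv'_j-y'_j,\ cw'_j-z'_j\}.
\]
This can be arranged since $c\neq0$ in $\Z/m$, and so $cC$ has at least four elements. The remaining pair of coordinates of $u$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
\begin{proof}
By fact~(1) of Section~\ref{sec:davis} we may assume that $r=2m^{4m}$. Let $G_{(r,m)}$ act by \eqref{eq:action}, with $A$, $V$ and $\phi$ as in Section~\ref{sec:signs}, and fix $\omega\in A\times\Z$.

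Let $v,w\in V$ have the same type, where we allow $v=w$. Then $y=z_\omega(v)$ and $z=z_\omega(w)$ have the same type. By Lemmas~\ref{lem:choice} and~\ref{lem:link}, there is $u\in V$ of the other type such that $s_u$ is a vertex of $\dlink(\omega)$, and is adjacent to each of $s_v,s_w$ that lies in $\dlink(\omega)$.

Thus $\dlink(\omega)$ is nonempty, any two of its vertices of the same type have a common neighbor, and each of its vertices has a neighbor of the other type. So $\dlink(\omega)$ is connected. Since $r>2m+1$, Proposition~\ref{prop:criterion} shows that $G_{(r,m)}$ is incoherent.
\end{proof}

\end{document}
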